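\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the functional central limit theorems\\ for persistent Betti numbers on cylindrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorems of Krebs and Hirsch for persistent Betti numbers of a Poisson point process in a long cylinder. Tightness comes from an elementary maximal inequality for sums of random measures, with no cumulants, chaining or H\"older estimates for filtration times. The convergence holds in the supremum norm. For the \v Cech and Vietoris--Rips filtrations, we cover every homological degree. For directed networks, we show that the original statement tacitly needs a condition at the boundary of the window, and we prove it under a condition of optimal order.
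\end{abstract}

\section{Introduction}\label{int_sec}

A persistence diagram records the scales at which components, loops and cavities of a data set appear and disappear. To base a statistical test on it, one needs to know how it fluctuates under a null model. A functional central limit theorem (CLT) answers this question for all continuous summaries of the persistent Betti numbers at once.

For fixed parameters, asymptotic normality is well understood; see \citet{HST}, \citet{KP} and \citet{Tada}. The difficulty in a functional CLT is tightness. \citet{BCHS} established it for spatially bounded features in the plane. \citet{KH} removed the restriction on the features when the window is a cylinder that grows in one direction. They proved two theorems, one for the directed filtration of a stabilizing network and one for the \v Cech (\v C) and Vietoris--Rips (VR) filtrations.

Their proof verifies the moment criterion of \citet{BW} on rectangles of the diagram. This takes a reduction to a fine grid, a H\"older estimate for the joint law of two filtration times, moment and covariance bounds for martingale differences, and a bound on fourth cumulants. Later work on related models follows the same route through grids and cumulants \citep{BH,HKR,BGH}.

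We observe that the probability of a birth--death pair falling into a small rectangle need not be estimated at all. Up to boundary terms, the diagram is a sum of random measures, one for each unit slab of the cylinder. For independent random measures, the supremum of the centered distribution function of the sum is controlled by their \emph{total masses} alone. To see this, attach random signs, replace each measure by a single atom sampled from it, and apply Doob's inequality once per coordinate. We use this inequality twice: to pass to a finite range of dependence, and to bound the oscillation inside thin slices of the diagram. The only regularity needed is that a prescribed positive birth or death time almost surely does not occur.

The ingredients are classical. Our maximal inequality is a fourth-moment form, for orthants, of the type~2 property of Vapnik--Chervonenkis classes \citep{Pisier84}. The iteration of Doob's inequality is due to \citet{Wichura} and \citet{Cairoli}, and sampling atoms is the device of Maurey's empirical method \citep{Pisier81}. Finite-range approximation of empirical processes appears in \citet[Sections 21--22]{Billingsley} and \citet{BHS}. The use of empty stretches of the cylinder to localize features is taken from \citet{KH}. Our contribution is to combine these into a proof of both theorems.

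The directed theorem requires one correction. Its stabilization hypothesis concerns the Poisson process on the infinite cylinder, whereas the network is built from the points in a window. The hypothesis therefore says nothing about edges that start near the left end of the window, and such edges can destroy the CLT. We assume that the longest edge has mean length $o(\sqrt n)$ in a window of length $n$. This holds in all examples of \citet{KH}, and whenever stabilization is also assumed inside the window. We show that $O(\sqrt n)$ is not enough.

Section \ref{mod_sec} states the results. Section \ref{ex_sec} contains the examples and the counterexample. Section \ref{proof_sec} proves tightness and deduces the two theorems. The finite-dimensional distributions are treated in Appendix \ref{app_sec}.

\section{Model and main results}\label{mod_sec}

Let $A\subset\R^{d-1}$ be compact and convex with volume $|A|>0$, and let $\cP$ be a Poisson point process of unit intensity on $\R\times A$. We call the first coordinate of a point its \emph{abscissa}. Almost surely, the abscissas of $\cP$ are distinct. For an interval $I$, put $\cP_I:=\cP\cap(I\times A)$ and $N(I):=\#\cP_I$. We observe $\cP_n:=\cP_{[0,n]}$; centering the window at the origin, as in \citet{KH}, makes no difference by stationarity. The set $(i-1,i]\times A$ is called \emph{slab $i$}. We fix $T>0$ and write $c,C$ for positive constants that may change from line to line.

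We begin with directed networks. A measurable rule, commuting with horizontal translations, assigns to each point $z$ of a configuration $\varphi$ a set $\cE(z,\varphi)$ of edges from $z$ to points of $\varphi$ on its right. Let $G$ and $G_n$ be the networks built on $\cP$ and $\cP_n$. A vertex $z$ without an edge from the left gives birth to a component, and the birth time $B$ is the abscissa of $z$. When components merge, the oldest survives. Thus, the death time $D\in(B,\infty]$ is the first $t$ such that $z$ is joined to a vertex on its left by a path with all abscissas at most $t$. Put
\[
\beta_{\to,n}^{r,s}:=\#\{\text{components of $G_n$ with } B\le rn \text{ and } D-B\ge s\}.
\]

The rule is \emph{exponentially stabilizing} if there are radii $R_j\ge1$, $j\in\Z$, with $\sup_j\P(R_j>r)\le Ce^{-cr}$ for all $r>0$, such that
\begin{equation}\label{stab}
\cE(z,\cP_I)=\cE(z,\cP)
\end{equation}
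for all $z\in\cP$ in slab $j$ and all bounded intervals $I\supset[j-R_j,j+R_j]$. In particular, the edges of $G$ starting in slab $j$ end at abscissas at most $j+R_j$. This is implied by the stabilization hypothesis of \citet{KH}, which also allows points not belonging to $\cP$ to be inserted. Finally, let $\ell_n$ be the largest horizontal length of an edge of $G_n$, with $\ell_n:=0$ if there is no edge. Our boundary condition is
\begin{equation}\label{bdry}
\E[\ell_n]=o(\sqrt n).
\end{equation}

\begin{theorem}[Directed filtrations]\label{dir_thm}
Suppose that the rule is exponentially stabilizing and satisfies \eqref{bdry}. Then
\[
\big\{n^{-1/2}\big(\beta_{\to,n}^{r,s}-\E[\beta_{\to,n}^{r,s}]\big)\big\}_{(r,s)\in[0,1]\times[0,T]}
\]
converges in distribution, in the supremum norm, to a centered Gaussian process with continuous paths.
\end{theorem}

We turn to simplicial complexes. A finite set $\sigma\subset\R^d$ enters the \v C-filtration at the radius of its smallest enclosing ball, and the VR-filtration at half its diameter. This value is the \emph{filtration time} of $\sigma$. For either filtration $\cK$ on $\cP_n$, persistent homology in degree $q$ with coefficients in $\Z/2$ yields a finite collection of features, each with a birth time $B$ and a death time $D\in(B,\infty]$. Each feature is created by its own $q$-simplex, of filtration time $B$. If $D<\infty$, it is destroyed by a $(q+1)$-simplex of filtration time $D$; see \citet{EH}. Put
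\[
\beta_{\cK,q,n}^{r,s}:=\#\{\text{features with } B\le r\text{ and }D\ge s\}.
\]

\begin{theorem}[\v C- and VR-filtration]\label{cech_thm}
For either filtration and every $q\ge0$,
\[
\big\{n^{-1/2}\big(\beta_{\cK,q,n}^{r,s}-\E[\beta_{\cK,q,n}^{r,s}]\big)\big\}_{(r,s)\in[0,T]^2}
\]
converges in distribution, in the supremum norm, to a centered Gaussian process with continuous paths.
\end{theorem}

Convergence in the supremum norm is meant in the sense of \citet{VW}. It implies convergence in the Skorokhod topology, whose metric is dominated by the uniform one. Here, the paths are c\`adl\`ag after reversing the direction of $s$. Replacing ``$\ge s$'' by ``$>s$'' makes them c\`adl\`ag as they stand. This amounts to taking right limits for $s<T$ and almost surely changes nothing at $s=T$, so it does not affect uniform convergence to a continuous limit.

\section{Examples of stabilizing networks}\label{ex_sec}

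The Gilbert graph has a bounded radius of stabilization and edges of bounded length, so Theorem \ref{dir_thm} applies. Our proofs are unchanged if the points carry independent marks, which covers the random deletion of its edges.

In the directed spanning forest, each point is joined to the nearest point on its right. We may take $R_j=1+\operatorname{diam}(A)+g_j$, where $g_j$ is the exponentially distributed distance from $j$ to the next abscissa. Moreover, $\ell_n$ is at most $\operatorname{diam}(A)$ plus the largest gap between consecutive abscissas of $\cP_n$. Hence, $\E[\ell_n]=O(\log n)$.

More generally, suppose that stabilization also holds with $\cP_n$ in place of $\cP$, with a tail bound uniform in $n$. Then $\ell_n$ is at most one plus the maximum of $n$ radii, and again $\E[\ell_n]=O(\log n)$. The same bound holds if $G_n$ is instead defined as the subgraph of $G$ induced on $\cP_n$, and the proof below applies verbatim to this variant. In both situations, \eqref{bdry} is automatic.

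\medskip\noindent\textit{The boundary condition cannot be dropped.}
Let $|A|=1$ and fix $A'\subset A$ with $|A'|=1/2$. If a configuration $\varphi$ is finite and its leftmost point lies in $\R\times A'$, join that point to all other points within horizontal distance $\sqrt{\#\varphi}$. Draw no other edges. As soon as we have found a point of $\cP$ to the left of slab $j$, no point of this slab has an outgoing edge, whatever is inserted in the slab or beyond the point found. So the rule is exponentially stabilizing, also in the stronger sense of \citet{KH}.\footnote{We refer to the arXiv version, where the tail bound is printed as $\P(R>r)\le e^{-cr}$ for all $r>1$. It has to be read with a constant prefactor, because the radii in the examples given there exceed $1$ almost surely. Read literally, it makes $R\le 1$ with positive probability. By translation covariance, the networks $G_n$ then have no edges, and \eqref{bdry} holds trivially.} Furthermore, $\E[\ell_n]\le\sqrt n$.

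Now $\beta_{\to,n}^{1,0}$ is the number of vertices without an edge from the left. Therefore,
\[
\beta_{\to,n}^{1,0}=\#\cP_n-\chi K_n,
\]
where $\chi$ is uniform on $\{0,1\}$ and independent of the abscissas, and $K_n/\sqrt n\to1$ in probability. Thus, $n^{-1/2}(\beta_{\to,n}^{1,0}-n)$ converges in distribution to $Z-\chi$, with $Z$ standard normal and independent of $\chi$. The characteristic function of $Z-\chi$ vanishes at $\pi$, so no centering produces a Gaussian limit. Hence, Theorem \ref{dir_thm} fails if $o(\sqrt n)$ is replaced by $O(\sqrt n)$ in \eqref{bdry}.

\section{Proof of Theorems \ref{dir_thm} and \ref{cech_thm} -- Tightness}\label{proof_sec}

For a finite signed measure $\nu$ on a cube $[0,1]^p$, let $|\nu|$ be its total variation mass and put
\[
\|\nu\|:=\sup_{x\in[0,1]^p}|\nu([0,x])|\le|\nu|,\qquad\text{where }[0,x]:=[0,x_1]\times\dots\times[0,x_p].
\]
For a function $f$ on the cube, $\|f\|$ is the supremum norm and $w_\delta(f):=\sup_{|x-y|_\infty\le\delta}|f(x)-f(y)|$. All suprema that we integrate can be taken over countable sets, and so are measurable. We use the following standard criterion \citep[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{VW}.

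\begin{theorem}[Weak convergence criterion]\label{crit_thm}
Let $X_n$ be processes with bounded paths on a cube, whose finite-dimensional distributions converge to those of a process $X$. If
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\E[w_\delta(X_n)]=0,
\end{equation}
then $X$ has a continuous version, to which $X_n$ converges in distribution in the supremum norm.
\end{theorem}

Both main theorems are consequences of the next statement, in which $\xi_i$ will be the part of the diagram attached to slab $i$.

\begin{proposition}[Functional CLT for local random measures]\label{main_prop}
Let $\xi_0$ and $\xi_0^m$, $m\ge1$, be finite point measures on $[0,1]^k$ that are measurable functions of $\cP$. Let $\xi_i$ and $\xi_i^m$ be the same functions of $\cP$ shifted by $i$ to the left. Assume the following.
\begin{itemize}
\item[(a)] There is an integer $K\ge1$ such that each $\xi_0^m$ depends only on $\cP_{[-Km,Km]}$.
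\item[(b)] We have $\E[|\xi_0|^4]<\infty$ and $\sum_m m\e_m<\infty$, where $\e_m:=\E[|\xi_0^m-\xi_0|^4]^{1/4}$.
\item[(c)] For each $m$ and each $a\in(0,1]$, almost surely no atom of $\xi_0^m$ has a coordinate equal to $a$.
\end{itemize}
Then the process
\[
X_n(u,t):=n^{-1/2}\sum_{1\le i\le un}(\xi_i-\E\xi_i)([0,t]),\qquad (u,t)\in[0,1]\times[0,1]^k,
\]
converges in distribution, in the supremum norm, to a centered Gaussian process with continuous paths.
\end{proposition}

We write $X_n^m$ for the process obtained with $\xi_i^m$ in place of $\xi_i$, and prove \eqref{equi} in three steps.

\medskip\noindent\textit{Step 1 -- A maximal inequality.}

\begin{lemma}[Maximal inequality]\label{max_lem}
Let $\eta_1,\dots,\eta_n$ be finitely supported random signed measures on $[0,1]^p$ with $\E[|\eta_i|^4]<\infty$. Suppose that, within each residue class of indices modulo $M$, they are independent. Then, with $C_p:=48(4/3)^{4p}$,
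\[
\E\Big[\Big\|\sum_i(\eta_i-\E\eta_i)\Big\|^4\Big]\le C_pM^3\Big(\Big(\sum_i\E[|\eta_i|^2]\Big)^2+\sum_i\E[|\eta_i|^4]\Big).
\]
\end{lemma}

\begin{proof}
Splitting the sum into residue classes and using $(b_1+\dots+b_M)^4\le M^3(b_1^4+\dots+b_M^4)$, we may assume $M=1$. Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of everything else. We first show that, for deterministic $\eta_i$,
\begin{equation}\label{signs}
\E\Big[\Big\|\sum_i\sigma_i\eta_i\Big\|^4\Big]\le3(4/3)^{4p}\Big(\sum_i|\eta_i|^2\Big)^2 .
\end{equation}

Suppose that each $\eta_i=a_i\delta_{y_i}$ is a single atom. Put $F(x):=\sum_{i:\,y_i\in[0,x]}\sigma_ia_i$ and
\[
F_h:=\max_{x_1,\dots,x_h}|F(x_1,\dots,x_h,1,\dots,1)|,\qquad 0\le h\le p .
\]
Only finitely many values of each coordinate matter. As a function of $x_h$, the sum $F(x)$ is a martingale in the filtration that reveals $\sigma_i$ at the $h$th coordinate of $y_i$. This filtration does not depend on the other coordinates of $x$. Hence,
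\[
x_h\mapsto\max_{x_1,\dots,x_{h-1}}|F(x_1,\dots,x_h,1,\dots,1)|
\]
is a nonnegative submartingale with final value $F_{h-1}$ and maximum $F_h$. Doob's inequality gives $\E[F_h^4]\le(4/3)^4\E[F_{h-1}^4]$. Since $\E[F_0^4]=\E[(\sum_i\sigma_ia_i)^4]\le3(\sum_ia_i^2)^2$, this proves \eqref{signs} for single atoms.

For general nonzero $\eta_i$, choose independent points $Y_i$ with $\P(Y_i=y)=|\eta_i(\{y\})|/|\eta_i|$, and set
\[
\hat\eta_i:=\operatorname{sign}\big(\eta_i(\{Y_i\})\big)\,|\eta_i|\,\delta_{Y_i}.
\]
Then $\E\hat\eta_i=\eta_i$ and $|\hat\eta_i|=|\eta_i|$. By Jensen's inequality, the left-hand side of \eqref{signs} can only increase when the $\eta_i$ are replaced by the $\hat\eta_i$. Conditioning on the $Y_i$ brings us back to single atoms, and \eqref{signs} follows.

Finally, let the $\eta_i$ be random and independent, and let $(\eta_i')_i$ be an independent copy. By Jensen's inequality and the symmetry of $\eta_i-\eta_i'$,
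\[
\E\Big[\Big\|\sum_i(\eta_i-\E\eta_i)\Big\|^4\Big]\le\E\Big[\Big\|\sum_i\sigma_i(\eta_i-\eta_i')\Big\|^4\Big]\le16\,\E\Big[\Big\|\sum_i\sigma_i\eta_i\Big\|^4\Big].
\]
Conditionally on the $\eta_i$ we can apply \eqref{signs}, so the right-hand side is at most $C_p\E[(\sum_i|\eta_i|^2)^2]$. Expanding the square and using independence finishes the proof.
\end{proof}

\noindent\textit{Step 2 -- Reduction to finite range.}
Apply Lemma \ref{max_lem} on $[0,1]^{k+1}$ to $\eta_i=\delta_{i/n}\otimes(\xi_i^{j+1}-\xi_i^j)$. By (a), we may take $M=5Kj$. This gives, uniformly in $n$,
\[
\E\big[\|X_n^{j+1}-X_n^j\|^4\big]\le Cj^3(\e_j+\e_{j+1})^4 .
\]
For fixed $n$, we also have $\E[\|X_n-X_n^j\|^4]^{1/4}\le2\sqrt n\,\e_j\to0$ as $j\to\infty$. We may therefore sum the differences over $j\ge m$, and (b) yields
\begin{equation}\label{approx}
\sup_n\E\big[\|X_n-X_n^m\|^4\big]^{1/4}\le C\sum_{j\ge m}j\,\e_j\longrightarrow0\qquad\text{as }m\to\infty.
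\end{equation}

\noindent\textit{Step 3 -- Thin slices.}
Fix $m$; in this step, constants may depend on it. Put $\eta_i:=\delta_{i/n}\otimes\xi_i^m$ and $\nu_n:=n^{-1/2}\sum_{i\le n}(\eta_i-\E\eta_i)$, so that $X_n^m(x)=\nu_n([0,x])$. Let $1/\delta$ be an integer. A \emph{slice} is a set of the form
\[
S=\{x\in[0,1]^{k+1}:(j-1)\delta<x_h\le j\delta\},\qquad 1\le j\le1/\delta,\quad 1\le h\le k+1 .
\]
If $x$ and $y$ differ by at most $\delta$ in one coordinate and agree in the others, then the difference between $[0,x]$ and $[0,y]$ is covered by two disjoint slices. Changing one coordinate at a time, we get
\begin{equation}\label{slice}
w_\delta(X_n^m)\le4(k+1)\max_S\big\|\nu_n|_S\big\|.
\end{equation}
Put $v_n(S):=n^{-1}\sum_{i\le n}\E[\eta_i(S)^2]$. Bounding the maximum by a sum and applying Lemma \ref{max_lem} to the restrictions $\eta_i|_S$ gives
\begin{equation}\label{slice2}
\E\Big[\max_S\big\|\nu_n|_S\big\|^4\Big]\le C\sum_S\Big(v_n(S)^2+n^{-2}\sum_{i\le n}\E[\eta_i(S)^4]\Big)\le C\Big(\max_Sv_n(S)+\frac1n\Big).
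\end{equation}
For the last inequality, note that each point lies in at most $k+1$ slices. Thus, $\sum_S\eta_i(S)^b\le(k+1)|\xi_i^m|^b$ for $b=2,4$.

If $S$ is a slice in the first coordinate, then $v_n(S)\le(\delta+1/n)\E[|\xi_0^m|^2]$. Any other slice has the form $[0,1]\times S'$, and then $v_n(S)\le\mu(S')$ for the finite measure $\mu:=\E[|\xi_0^m|\,\xi_0^m]$. By (c), the marginal distribution functions of $\mu$ are continuous on $[0,1]$, and hence uniformly continuous. So $\max_{S'}\mu(S')\to0$ as $\delta\to0$. Together with \eqref{slice} and \eqref{slice2}, this proves \eqref{equi} for $X_n^m$.

\begin{proof}[Proof of Proposition \ref{main_prop}]
Since $w_\delta(X_n)\le w_\delta(X_n^m)+2\|X_n-X_n^m\|$, Step 3 and \eqref{approx} give \eqref{equi}. Appendix \ref{app_sec} shows that the finite-dimensional distributions have centered Gaussian limits. Now apply Theorem \ref{crit_thm}.
\end{proof}

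It remains to cut the two diagrams into slabs. In doing so, we may neglect an error whose supremum over $(r,s)$ has mean $o(\sqrt n)$, because it vanishes after centering and division by $\sqrt n$.

\begin{proof}[Proof of Theorem \ref{cech_thm}]
For a finite configuration $\varphi$, let $\PD(\varphi)$ be the point measure on $[0,1]^2$ with an atom at $(B/T,(1-D/T)_+)$ for each feature of degree $q$ with $B\le T$. Then $|\PD(\varphi)|\le(\#\varphi)^{q+1}$ and
\[
\beta_{\cK,q,n}^{r,s}=\PD(\cP_n)\big([0,r/T]\times[0,1-s/T]\big).
\]
Cut a configuration into \emph{runs} wherever two consecutive abscissas differ by more than $2T$. No simplex of filtration time at most $T$ meets two runs, so $\PD$ is additive over runs. For an interval $I$, let $\xi_i^I$ be the sum of $\PD$ over those runs of $\cP_I$ whose leftmost point lies in slab $i$. Set $\xi_i:=\xi_i^{\R}$ and $\xi_i^m:=\xi_i^{[i-m,i+m]}$. Condition (a) is then clear.

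Let $\rho_i$ be the smallest integer $\rho\ge2T+1$ such that $[i,i+\rho]$ contains a closed interval of length $2T$ with no abscissa of $\cP$. Disjoint intervals of this length are empty independently, each with probability $e^{-2T|A|}$. Hence, $\rho_i$ has an exponential tail. The runs contributing to $\xi_i^I$ have their abscissas in $(i-1,i+\rho_i]$, so for every $I$,
\[
|\xi_i^I|\le N\big((i-1,i+\rho_i]\big)^{q+1}.
\]
The right-hand side has moments of all orders, as one sees by summing over the values of $\rho_i$ and using the Cauchy--Schwarz inequality. Moreover, $\xi_i^I=\xi_i$ whenever $I\supset[i-\rho_i,i+\rho_i]$. Another application of Cauchy--Schwarz shows that, for all $m\ge0$,
\begin{equation}\label{loc}
\E[|\xi_i^I-\xi_i|^4]^{1/4}\le Ce^{-cm}\qquad\text{if }I\supset[i-m,i+m].
\end{equation}
This gives (b).

An atom with a coordinate equal to $a\in(0,1]$ requires a simplex with at least two vertices and filtration time $aT$ or $(1-a)T$. The filtration time of such a simplex is a positive function of its vertices, homogeneous of degree one. By polar coordinates, its level sets have Lebesgue measure zero. Almost surely, no tuple of distinct points of $\cP$ lies in a given null set, by the Mecke formula \citep[Theorem 4.4]{LP}. This gives (c).

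Finally, $\PD(\cP_n)=\sum_{i=1}^n\xi_i^{[0,n]}$, so \eqref{loc} implies
\[
\E\Big[\Big|\PD(\cP_n)-\sum_{i=1}^n\xi_i\Big|\Big]\le C\sum_{i=1}^ne^{-c\min(i,n-i)}=O(1).
\]
The theorem follows from Proposition \ref{main_prop} with $k=2$ and $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir_thm}]
For a network $H$ on a subset of $\cP$, let $\xi_i(H)$ be the point measure on $[0,1]$ with an atom at $(1-(D-B)/T)_+$ for each component born in slab $i$. Its mass is at most $N_i:=N((i-1,i])$. A path from a vertex $z$ to a vertex on the left of $z$ can be stopped at the first such vertex. Therefore,
\begin{equation}\label{det}
\xi_i(H)\text{ is determined by the vertices in }(i-1,i+T]\times A\text{ and their edges from the left.}
\end{equation}
Let $G^m$ be the network on $\cP$ in which a point $z$ of slab $j$ has the outgoing edges $\cE(z,\cP_{[j-m,j+m]})$. Set $\xi_i:=\xi_i(G)$ and $\xi_i^m:=\xi_i(G^m)$. The edges of $G^m$ ending in $(-1,T]\times A$ start in slabs $-m\le j\le T+1$. By \eqref{det}, $\xi_0^m$ thus depends only on $\cP_{[-2m,m+T+1]}$, which gives (a). Every finite lifetime is the difference of the abscissas of two distinct points of $\cP$, and almost surely no such difference takes a prescribed value. This gives (c).

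For $b\ge1$, consider the event
\[
\Omega(m,b):=\{R_j\le m\text{ for }-m\le j\le b,\ \text{ and }R_j\le|j|-1\text{ for }j<-m\}.
\]
By a union bound, it fails with probability at most $C(m+b)e^{-cm}$. On $\Omega(m,T+1)$, the slabs $-m\le j\le T+1$ have the same outgoing edges in $G$ and $G^m$ by \eqref{stab}. In neither network does an edge from a slab $j<-m$ end to the right of $-1$. Hence, $\xi_0^m=\xi_0$ on this event. As $|\xi_0^m-\xi_0|\le2N_0$, Cauchy--Schwarz gives $\e_m\le Ce^{-cm}$, and (b) holds.

By Proposition \ref{main_prop} with $k=1$, it now suffices to compare $\beta_{\to,n}^{r,s}$ with $\sum_{1\le i\le rn}\xi_i([0,1-s/T])$. Uniformly in $(r,s)$, their difference is at most
\[
\max_{1\le i\le n}N_i+\Delta_n,\qquad\text{where }\Delta_n:=\sum_{i=1}^n|\xi_i(G_n)-\xi_i| .
\]
The first term accounts for the slab containing $rn$, and its mean is at most $(n\E[N_1^4])^{1/4}=o(\sqrt n)$.

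To bound $\Delta_n$, take $m:=\lceil n^{1/4}\rceil$. On $\Omega(m,n)$, the slabs $m\le j\le n-m$ have the same outgoing edges in $G$ and $G_n$. In both networks, the edges from slabs $j<m$ end at abscissas at most $2m+\ell_n$. By \eqref{det}, $\xi_i(G_n)=\xi_i$ whenever $2m+\ell_n+1\le i\le n-m-T$. So on this event,
\[
\Delta_n\le2N([0,2m+\ell_n+1])+2N([n-m-T-1,n]).
\]
The process $\exp(N([0,t])-2|A|t)$ is a supermartingale, so $\sup_t(N([0,t])-2|A|t)$ exceeds $x$ with probability at most $e^{-x}$. Consequently, $\E[N([0,Y])]\le2|A|\,\E[Y]+1$ for every random $Y\ge0$. Outside $\Omega(m,n)$, we use $\Delta_n\le2N([0,n])$, which contributes $o(1)$ to the mean by Cauchy--Schwarz. Altogether, \eqref{bdry} gives
\[
\E[\Delta_n]\le C(m+\E[\ell_n])+o(1)=o(\sqrt n).\qedhere
\]
\end{proof}

\appendix
\section{Multivariate asymptotic normality}\label{app_sec}

We use the classical CLT of \citet{HR}. A sequence is called $M$-dependent if any two of its portions that are more than $M$ indices apart are independent.

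\begin{theorem}[Hoeffding and Robbins]\label{hr_thm}
Let $(V_i)_i$ be a stationary, centered, $M$-dependent sequence with $\E[|V_0|^3]<\infty$. Then the variance of $n^{-1/2}\sum_{i=1}^nV_i$ converges to some $\tau^2\ge0$, and its law converges to $\mathcal N(0,\tau^2)$.
\end{theorem}

In the setting of Proposition \ref{main_prop}, consider a finite linear combination $Y_n:=\sum_ja_jX_n(u_j,t_j)$, and define $Y_n^m$ likewise from $X_n^m$. The numbers $u_jn$ cut $\{1,\dots,n\}$ into finitely many stretches. On each stretch, the summands of $\sqrt n\,Y_n^m$ are consecutive terms of a fixed stationary, centered, $2Km$-dependent sequence with finite fourth moments. Deleting the last $2Km$ terms of each stretch makes the stretches independent, and changes $Y_n^m$ by $O(n^{-1/2})$ in $L^2$. By Theorem \ref{hr_thm}, the variance of $Y_n^m$ converges to some $\tau_m^2$, and its law converges to $\mathcal N(0,\tau_m^2)$.

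By \eqref{approx}, $\sup_n\E[(Y_n-Y_n^m)^2]\to0$ as $m\to\infty$. Hence, $(\tau_m)_m$ is a Cauchy sequence, with limit $\tau$, say. For $\theta\in\R$,
\[
\limsup_{n\to\infty}\big|\E[e^{\mathrm i\theta Y_n}]-e^{-\theta^2\tau_m^2/2}\big|\le|\theta|\sup_n\E[|Y_n-Y_n^m|].
\]
Letting $m\to\infty$ shows that the law of $Y_n$ converges to $\mathcal N(0,\tau^2)$. By the Cram\'er--Wold device, the finite-dimensional distributions of $X_n$ converge to those of a centered Gaussian process. \qed

\end{document}
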